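# Normal crossings and higher codimensional versions of the Theorem of Briançon and Maisonobe

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Theorem of Briançon and Maisonobe says that a hypersurface is smooth exactly when its Bernstein–Sato polynomial is $s+1$. We extend it in two directions. First, we prove that a holomorphic germ defines a reduced normal crossings divisor if and only if $-1$ is the only root of its Bernstein–Sato polynomial. This follows from a structure theorem for functions with unipotent local monodromies. Second, for an arbitrary closed subscheme $Z$ of a smooth complex variety, we prove that the following are equivalent:

1. $Z$ is smooth;
2. the Bernstein–Sato polynomial of $Z$ has degree one at every point;
3. the monodromy of the Verdier specialization along $Z$ is the identity.

The equivalence of (1) and (2) was known for local complete intersections. We also show that a reduced scheme whose Bernstein–Sato polynomial has only one integer root, counted with multiplicity, is a local complete intersection and a rational homology manifold.

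**Contents.** 1. Introduction. 2. Preliminaries. 3. Main results. References.

## 1. Introduction

Let $f$ be a nonzero holomorphic germ vanishing at a point $x$ of a complex manifold. Its **Bernstein–Sato polynomial** $b_{f,x}(s)$ is the monic polynomial of least degree such that $b_{f,x}(s)f^s\in\mathcal D_x[s]f^{s+1}$. It always has the root $-1$. Budur, Mustață and Saito [BMS] defined a polynomial $b_{Z,x}(s)$ for any proper closed subscheme $Z$ of a smooth complex variety $X$, and it equals $b_{f,x}(s)$ when $Z=\{f=0\}$.

The basic smoothness criterion in this theory is the following [BM].

**Theorem 1.1 (Briançon–Maisonobe).** *The germ $f$ is smooth at $x$ if and only if $b_{f,x}(s)=s+1$.*

One expects the same in every codimension.

**Conjecture 1.** *A closed subscheme $Z\subsetneq X$ is smooth at $x$ if and only if $b_{Z,x}(s)=s+\operatorname{codim}_xZ$.*

To our knowledge, the conjecture goes back to Budur's lecture notes [Bu]. The equivalence is also mentioned, without proof, in [LRWW, §2]. For reduced local complete intersections it follows from a theorem of Dirks [D], which identifies the minimal exponent of [CDMO] with a root of $b_Z$ up to sign. We know of no proof beyond that case.

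A second problem concerns the multiplicity of the root $-1$. We say that $f$ has **normal crossings** at $x$ if it is a unit times $z_1\cdots z_m$ in some local analytic coordinates. In that case $b_{f,x}(s)=(s+1)^m$.

**Question 2.** *If $-1$ is the only root of $b_{f,x}$, must $f$ have normal crossings at $x$?*

Broustet and Höring recently met this condition in their study of totally invariant hypersurfaces of endomorphisms. They showed that, under it, a transversal slice with an isolated singularity is a node, so that a singular hypersurface of this kind is not normal [BH, Proposition 3.12]. This describes the general points of the singular locus and leaves the deeper strata open.

We settle both problems.

**Theorem 3.3.** *The germ $f$ has normal crossings at $x$ if and only if $-1$ is the only root of $b_{f,x}$.*

This comes from a topological statement, which is a converse to the unipotence of monodromy for semistable degenerations.

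**Theorem 3.2.** *Suppose that the Milnor monodromy of $f$ is unipotent at every point of $\{f=0\}$. Let $\Sigma$ be the set where $f$ does not have normal crossings. Then, at each point of a dense subset of $\Sigma$, there are coordinates in which $f=z_1^2+\dots+z_{2k}^2$ for some $k\ge2$.*

The next theorem proves Conjecture 1, with no assumption on the value of the root or on the scheme structure.

**Theorem 3.9.** *For a closed subscheme $Z\subsetneq X$ and $x\in Z$, the following are equivalent:*

1. *$Z$ is smooth at $x$;*
2. *$b_{Z,x}$ has degree one;*
3. *over a neighbourhood of $x$, the monodromy of the Verdier specialization of $\mathbb Q_X$ along $Z$ is the identity.*

The integer roots alone already impose strong restrictions.

**Theorem 3.7 (short form).** *Suppose that $b_{Z,x}$ has only one integer root, counted with multiplicity. Then $Z_{\rm red}$ is a rational homology manifold near $x$. If $Z$ is generically reduced, then it is a reduced local complete intersection near $x$.*

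For hypersurfaces the first assertion is known; see [To]. Dirks, Olano and Raychaudhury [DOR] proved it for local complete intersections with rational singularities. Theorem 3.7 removes both hypotheses, and for reduced $Z$ the first one becomes a conclusion.

Theorem 3.2 is proved in Subsection 3.1. Slicing reduces it to an isolated non-normal crossing, in the sense of Libgober [Li] but with self-intersecting components allowed. There we show that unipotence survives both the deletion of a component and the restriction to a component (Claim 3.1.2), which makes an induction possible. Vanishing in low degrees of the kind used in Claim 3.1.1 goes back to [Li, DL], and our use of a connectedness theorem to separate branches follows Fulton and Hansen [FH].

Theorem 3.7 is proved in Subsection 3.2. The difficulty outside the complete intersection case is that the normal cone may have extra components and large fibres. We exclude both by a purity argument, and conclude as in Cowsik and Nori [CN]. In Subsection 3.3 we compute one Euler characteristic in two ways, obtaining the codimension of $Z$ and the codimension of its Zariski tangent space. The second computation uses A'Campo's formula, which was adapted to ideals in [VV].

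## 2. Preliminaries

Functors between categories of sheaves are derived. We write $\Psi_h$ for the unshifted nearby cycle functor and $T$ for its monodromy. We use [BBD, Di] for standard facts on constructible and perverse sheaves. Coefficients are complex in Subsections 2.1 and 3.1, and rational in Subsections 3.2 and 3.3.

### 2.1. Milnor fibres

Let $(W,w)$ be a reduced analytic germ and let $h\in\mathfrak m_w$. Assume that $U_h=W\setminus\{h=0\}$ is smooth and dense, where $W$ is a small representative. Let $F_h$ be the Milnor fibre. We call $h$ **unipotent at $w$** if $1$ is the only eigenvalue of $T$ on $H^*(F_h)$.

For a local system $L$ on $U_h$ there is the Wang sequence
$$
\cdots\to H^j(U_h,L)\to H^j(F_h,L)\xrightarrow{T_L-1}H^j(F_h,L)\to H^{j+1}(U_h,L)\to\cdots. \tag{1}
$$
In particular $\chi(U_h,L)=0$. For $\lambda\in\mathbb C^*$, let $L_\lambda$ be the pull-back by $h$ of the rank one local system on $\mathbb C^*$ with monodromy $\lambda$. Tensoring with $L_\lambda$ multiplies $T_L$ by $\lambda^{\pm1}$, the sign depending on conventions. Therefore
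$$
h\text{ is unipotent at }w\iff H^*(U_h,L_\lambda)=0\text{ for all }\lambda\neq1. \tag{2}
$$
This condition does not change when $h$ is multiplied by a unit.

**Lemma 2.1 (A'Campo [A1, A2]).** *Let $\rho\colon Y\to W$ be a resolution which is an isomorphism over $U_h$ and such that the divisor of $h\circ\rho$ has normal crossings support. The Lefschetz number of $T$ on $H^*(F_h)$ is*
$$
\chi\big(\{y\in\rho^{-1}(w):\ \operatorname{ord}_y(h\circ\rho)=1\}\big).
$$
*In particular, if $h\in\mathfrak m_w^2$ is unipotent at $w$, then $\chi(F_h)=0$.*

Indeed, $\Psi_h\mathbb C=\rho_*\Psi_{h\circ\rho}\mathbb C$, and the Lefschetz number of a monomial is $1$ if its order is one and $0$ otherwise.

We also use the following classical facts.

- The Milnor fibre of a $d$-dimensional isolated complete intersection singularity is a bouquet of $d$-spheres. For a hypersurface their number is the Milnor number $\mu$, and $\mu=1$ exactly at nondegenerate critical points [Mi, Ha].
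- The Milnor fibre of $z^2+g(w)$ has the homotopy type of the suspension of $F_g$, for any nonzero germ $g$ vanishing at the origin [Sk].
- If $W$ is smooth, then $b_1(U_h)$ is the number of irreducible components of $\{h=0\}$.
- If $A$ is a complete Noetherian local domain and $J$ is a proper ideal generated by at most $\dim A-2$ elements, then the punctured spectrum of $A/J$ is connected [Gr, XIII.2.1].

### 2.2. Perverse sheaves and weights

If $j$ is the inclusion of the complement of a principal divisor, then $j_*$ and $j_!$ preserve perverse sheaves.

**Lemma 2.2.** *Let $K$ be a perverse sheaf on a ball about $0\in\mathbb C^n$, and let $h\ne0$ vanish at $0$. If the stalks of $K$ vanish on $\{h=0\}\setminus\{0\}$, then $H^j(K_0)=0$ for $j\neq-1,0$.*

*Proof.* The triangle $j_!j^*K\to K\to K|_{\{h=0\}}$ shows that the last term lies in perverse degrees $-1$ and $0$. It is supported at a point, where perverse and ordinary degrees agree. ∎

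On algebraic varieties we use the following results of Saito [S1, S2].

- **(W1)** If $M$ is a pure polarizable Hodge module, the weight filtration on the unipotent part of $\Psi_hM[-1]$ is, up to a shift, the monodromy filtration of $\log T$. So this part is pure when $T$ acts on it as the identity.
- **(W2)** Functors $g^*$ preserve upper bounds on weights, and functors $g_*$ preserve lower bounds.
- **(W3)** The constructible complex underlying a pure complex is a direct sum of shifted simple perverse sheaves.

### 2.3. Bernstein–Sato polynomials and the Verdier specialization

Let $X$ be a smooth irreducible complex variety of dimension $n$. Let $Z\subsetneq X$ be a closed subscheme whose ideal $I$ is generated by $f=(f_1,\dots,f_r)$, and put $U=X\setminus Z$.

Let $\mathcal B=\mathcal D_{X\times\mathbb C^r}\,\delta$ be the direct image of $\mathcal O_X$ under the graph embedding of $f$, with coordinates $t_1,\dots,t_r$ on $\mathbb C^r$. Give $t_i$ degree $1$, $\partial_{t_i}$ degree $-1$, and $\mathcal D_X$ degree $0$. Let $G^k\subset\mathcal B$ be the span of the elements $P\delta$ with $P$ homogeneous of degree at least $k$.

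By definition, $b_{Z,x}$ is the minimal polynomial of $s=-\sum\partial_{t_i}t_i$ on the stalk of $G^0/G^1$ at $x$. It does not depend on the generators, and it equals $s+c$ if $Z$ is smooth of codimension $c$ at $x$ [BMS].

Let $\mathcal X$ be the closure in $X\times\mathbb C^r\times\mathbb C$ of
$$
\mathcal X^*=\{(y,\tau,u):\ u\ne0,\ f(y)=u\tau\}\cong X\times\mathbb C^* .
$$
Its reduced special fibre $C=\{u=0\}\subset Z\times\mathbb C^r$ is the support of the normal cone, and has pure dimension $n$. Let $q\colon C\to Z$ be the projection and $\sigma\colon Z\to C$ the zero section. The dimension of $C_x=q^{-1}(x)$ is the **analytic spread** $\ell_x$ of $I$ at $x$.

The **Verdier specialization** is the perverse sheaf $\mathcal S=\Psi_u\mathbb Q_{\mathcal X}[n]$ on $C$, with its monodromy $T$. By [Ve],
$$
\sigma^*\mathcal S\cong\mathbb Q_Z[n]. \tag{3}
$$
Let $\mathcal S_1$ be the direct summand on which $T$ is unipotent. On a dense open subset of each component of $C$, the sheaf $\mathcal S_1$ is a shifted local system. This local system has a nonzero global section, given by the natural map $\mathbb Q_C\to\Psi_u\mathbb Q_{\mathcal X}$. In particular $\mathcal S_1\ne0$.

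We need the theorem of Kashiwara and Malgrange [Ka, Ma] in the following form. Let $\mathcal M$ be a regular holonomic module on a product $X'\times\mathbb C$, on which the last coordinate $u$ acts bijectively. Let $\mathcal N$ be a coherent $\mathcal D_{X'}[u]\langle u\partial_u\rangle$-submodule with $\mathcal M=\mathcal N[u^{-1}]$. If $\prod(u\partial_u-a_i)$ annihilates $\mathcal N/u\mathcal N$, then $\prod(T-e^{-2\pi\sqrt{-1}a_i})$ annihilates $\Psi_u\mathrm{DR}(\mathcal M)$. (The nearby cycles are computed by the graded pieces of the $V$-filtration, with $T=\exp(-2\pi\sqrt{-1}\,u\partial_u)$, and the $u^k\mathcal N$ induce a finite filtration on each piece.)

In particular, if a holomorphic germ has a Bernstein–Sato polynomial with only integer roots, then it is unipotent. The next lemma is essentially contained in [BMS].

**Lemma 2.3.** *Write $b_{Z,x}(s)=\prod(s+\alpha_i)$. After shrinking $X$ around $x$, the operator $\prod(T-e^{-2\pi\sqrt{-1}\alpha_i})$ annihilates $\mathcal S\otimes\mathbb C$.*

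*Proof.* Put $b=b_{Z,x}$, and shrink $X$ so that $b(s)\delta\in G^1$. If $P$ has degree $k$, then $(s+k)P=Ps$. Hence $b(s+k)$ annihilates $G^k/G^{k+1}$ for all $k\in\mathbb Z$.

Consider $\mathcal M=\mathcal B[u^{\pm1}]$ in the coordinates $\tau=t/u$. Its de Rham complex is the direct image of $\mathbb C_{\mathcal X^*}[n+1]$. We have $\partial_{\tau_i}=u\partial_{t_i}$, so $\delta$ generates the submodule $\mathcal N=\bigoplus_kG^ku^{-k}$, and $u\mathcal N=\bigoplus_kG^{k+1}u^{-k}$.

With $\tau$ held fixed, $u\partial_u$ acts on $G^ku^{-k}$ as $-k+\sum t_i\partial_{t_i}=-(s+k)-r$. Thus $b(-u\partial_u-r)$ annihilates $\mathcal N/u\mathcal N$, and the theorem above applies. ∎

Since $\mathcal S_1\neq0$, the polynomial $b_{Z,x}$ has at least one integer root. If it has only one, counted with multiplicity, then $T$ is the identity on $\mathcal S_1$ near $x$. If it has degree one, then $T$ is the identity on $\mathcal S$ near $x$.

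## 3. Main results

### 3.1. Normal crossings version of the Theorem of Briançon and Maisonobe

**Theorem 3.1.** *Let $0\neq f\in\mathfrak m\subset\mathcal O_{\mathbb C^n,0}$ be unipotent at $0$, and suppose that $f$ has normal crossings at all nearby points other than $0$. Then either $f$ has normal crossings at $0$, or $n\geq4$ is even and $0$ is a nondegenerate critical point of $f$.*

*Proof.* We use induction on $n$. If $n=1$, then $T$ permutes the $\operatorname{ord}_0f$ points of $F_f$ cyclically, so $\operatorname{ord}_0f=1$.

Let $n\ge2$. Then $f$ is reduced. Write $f=f_1\cdots f_k$ with $f_i$ irreducible, and put $D_i=\{f_i=0\}$, $U=U_f$ and $F=F_f$. For $t\in(\mathbb C^*)^k$, let $L_t$ be the rank one local system on $U$ with monodromy $t_i$ around $D_i$, pulled back by $(f_1,\dots,f_k)$. Let $j$ be the inclusion of $U$ in the ball.

**Claim 3.1.1.** *If $k\geq2$, then $H^*(U,L_t)=0$ for every $t\neq(1,\dots,1)$.*

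*Proof of Claim 3.1.1.* Choose $i$ with $t_i\neq1$. At a point of $D_i\setminus\{0\}$ the local complement is homotopy equivalent to a torus, on which $L_t$ is nontrivial. So the perverse sheaf $j_*L_t[n]$ has zero stalk there. Lemma 2.2 gives
$$
H^a(U,L_t)=0\quad\text{for }a\leq n-2\text{ and }t\neq(1,\dots,1). \tag{4}
$$

If all the $t_i$ are equal, the claim is (2). Otherwise (4) applies to $\lambda t$ for every $\lambda\in\mathbb C^*$. By (1), the operator $T_{L_t}$ then has no eigenvalue on $H^a(F,L_t)$ for $a\le n-2$, so these groups vanish. They also vanish for $a\ge n$, because $F$ is Stein of dimension $n-1$.

Since $k\geq 2$ we have $f\in\mathfrak m^2$, and Lemma 2.1 gives $\chi(F,L_t)=\chi(F)=0$. Thus $H^*(F,L_t)=0$, and (1) proves the claim. ∎

**Claim 3.1.2.** *Let $k\geq2$ and $f'=f/f_i$. Then $f'$ is unipotent at $0$. If $D_i\setminus\{0\}$ is smooth, then $f'|_{D_i}$ is also unipotent at $0$.*

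*Proof of Claim 3.1.2.* Fix $\lambda\ne1$. Let $L'$ be the local system $L_\lambda$ associated with $f'$ on $U'=U_{f'}$. Let $j'$ be the inclusion of $U'$ in the ball. The perverse sheaf $L'[n]$ has no nonzero subobject supported on $D_i$, so it injects into the direct image of its restriction to $U$. Applying $j'_*$ gives an exact sequence of perverse sheaves
$$
0\to K'\to K\to M\to0,\qquad K'=j'_*L'[n],\quad K=j_*(L'|_U)[n].
$$

As in Claim 3.1.1, the stalks of $K'$ and $K$ vanish on $\{f'=0\}\setminus\{0\}$, and hence so do those of $M$. By Lemma 2.2, the three stalks at $0$ lie in degrees $-1$ and $0$. In particular $H^{-1}(K'_0)$ injects into $H^{-1}(K_0)$.

Now $K_0=0$ by Claim 3.1.1, so $K'_0$ is concentrated in degree $0$. Its Euler characteristic is $\pm\chi(U',L')=0$. Therefore $K'_0=0$, and then $M_0=0$.

The first vanishing says that $H^*(U',L')=0$. If $D_i\setminus\{0\}$ is smooth, the Gysin isomorphism identifies $M$ with the direct image of $L'|_{D_i\cap U'}[n-1]$. The second vanishing then says that $H^*(D_i\cap U',L')=0$. Both assertions follow from (2). ∎

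Applying this claim repeatedly, we see that every nonempty subproduct of $f_1\cdots f_k$ satisfies the hypotheses of the theorem.

**Claim 3.1.3.** *The theorem holds if $k=1$.*

*Proof of Claim 3.1.3.* We may assume that $f\in\mathfrak m^2$, so that $\chi(F)=0$.

Suppose that $n=3$. On $H^0(F)$ the operator $T$ is a unipotent permutation matrix, hence the identity. Since $b_0(U)=b_1(U)=1$, the sequence (1) shows that $F$ is connected and that $T-1$ is injective on $H^1(F)$. By unipotence, $H^1(F)=0$. Then $\chi(F)=1+b_2(F)>0$, a contradiction.

For $n\neq3$ we show that $D=\{f=0\}$ has an isolated singularity. This is clear for $n=2$. For $n\ge4$, let $\nu\colon(\widetilde D,o)\to(D,0)$ be the normalization, and put
$$
V=\{(p,p')\in\widetilde D\times\widetilde D:\ \nu(p)=\nu(p')\}.
$$
The germ $\widetilde D\times\widetilde D$ is normal of dimension $2n-2$, and $V$ is defined in it by $n\le(2n-2)-2$ equations. By the connectedness theorem of Subsection 2.1, $V$ is not the union of two positive dimensional germs meeting only at $(o,o)$.

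Away from $o$ the map $\nu$ is locally injective, because $D$ has normal crossings. So the diagonal meets the closure of its complement in $V$ at most at $(o,o)$. Hence $V$ is the diagonal. Thus $D$ has only one branch at each nearby point, and $D\setminus\{0\}$ is smooth.

Now $0=\chi(F)=1+(-1)^{n-1}\mu$, so $n$ is even and $\mu=1$. For $n=2$, a nondegenerate critical point is a normal crossing. ∎

From now on $k\ge2$. By Claim 3.1.3, each $D_i$ is smooth away from $0$, and it can be singular at $0$ only if $n\geq4$ is even.

**Claim 3.1.4.** *The $D_i$ are smooth and pairwise transversal.*

*Proof of Claim 3.1.4.* Fix $i\ne l$. Claim 3.1.2, applied to $f_if_l$, shows that $f_l|_{D_i}$ is unipotent.

Suppose that $f_l\in\mathfrak m^2$. Then $n\geq 4$ is even, and by Lemma 2.1 the Milnor fibre of $f_l|_{D_i}$ has Euler characteristic zero. But this is the Milnor fibre of the isolated complete intersection $D_i\cap D_l$. It is a bouquet of spheres of even dimension $n-2$, so its Euler characteristic is positive. This contradiction shows that every $D_l$ is smooth.

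Suppose that $D_i$ and $D_l$ are tangent. In suitable coordinates $(z,w)\in\mathbb C\times\mathbb C^{n-1}$, they are $\{z=0\}$ and $\{z=g(w)\}$ with $0\neq g\in\mathfrak m^2$. They are transversal away from $0$, so $g$ has an isolated critical point, with $\mu(g)\geq1$. The germ
$$
h=z(z-g)=(z-g/2)^2-g^2/4
$$
is a unit times $f_if_l$. It is therefore unipotent, and $\chi(F_h)=0$. On the other hand, $F_h$ has the homotopy type of the suspension of two disjoint copies of $F_g$. Hence
$$
\chi(F_h)=2-2\chi(F_g)=2(-1)^{n-1}\mu(g)\neq0,
$$
a contradiction. ∎

Finally, consider $f'=f_1\cdots f_{k-1}$ on the manifold $D_k$. It has normal crossings away from $0$, and it is unipotent by Claim 3.1.2. By Claim 3.1.4 it is a product of smooth germs. So it is not a nondegenerate quadratic singularity in four or more variables, since such a germ is irreducible and singular.

By induction, $f'|_{D_k}$ has normal crossings. Unique factorization shows that the $f_i|_{D_k}$, for $i<k$, have independent differentials at $0$. Therefore $df_1,\dots,df_k$ are independent at $0$, and $f$ has normal crossings. ∎

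**Theorem 3.2.** *Let $f$ be a nonzero holomorphic function on a connected complex manifold, unipotent at every point of $D=\{f=0\}$. Let $\Sigma\subset D$ be the set where $f$ does not have normal crossings. Then, at each point of a dense subset of $\Sigma$, there are coordinates in which $f=z_1^2+\dots+z_{2k}^2$ for some $k\ge2$.*

*Proof.* Take a Whitney stratification such that the order of $f$ is constant on each stratum. Let $\Omega$ be an open set meeting $\Sigma$. Choose $y\in\Sigma\cap\Omega$ whose stratum $\Gamma$ has the largest possible dimension. Points near $y$ and outside $\Gamma$ lie in strata of larger dimension, so they are not in $\Sigma$.

Let $N$ be a small submanifold transversal to $\Gamma$ with $N\cap\Gamma=\{y\}$. It is transversal to all strata. We check that $f|_N$ satisfies the hypotheses of Theorem 3.1.

At a point $y'\in N\cap D$ other than $y$, the function $f$ is a unit times $z_1\cdots z_m$. Its order is constant on the stratum of $y'$, so this stratum lies locally in $\{z_1=\dots=z_m=0\}$. Thus $N$ is transversal to this submanifold, and $f|_N$ has normal crossings at $y'$.

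By Thom's isotopy lemma, the inclusion of $N\setminus D$ in the local complement of $D$ at $y$ is a homotopy equivalence. By (2), $f|_N$ is unipotent at $y$. Comparing first Betti numbers also shows that $f$ and $f|_N$ have the same number $m$ of distinct prime factors at $y$.

Suppose that $f|_N$ has normal crossings at $y$. Each of the $m$ prime factors of $f$ restricts to a nonunit, and $f|_N$ is a unit times a product of $m$ coordinates. So each prime factor of $f$ occurs once and restricts to a unit times one of these coordinates. Their differentials are then independent, contradicting $y\in\Sigma$.

By Theorem 3.1, $\dim N=2k\geq4$ and $f|_N$ has a nondegenerate critical point at $y$. Since $y\in\Sigma$, the order of $f$ is at least two at $y$, and hence along $\Gamma$. So $f$ lies in the square of the ideal of $\Gamma$, with nondegenerate transversal Hessian. The Morse lemma with parameters gives the required coordinates at $y\in\Omega$. ∎

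**Theorem 3.3.** *A nonzero holomorphic germ $f$ vanishing at $x$ has normal crossings at $x$ if and only if $-1$ is the only root of $b_{f,x}$.*

*Proof.* The polynomial of $z_1\cdots z_m$ is $(s+1)^m$.

Conversely, suppose that $b_{f,x}=(s+1)^m$. For all $y$ near $x$, the polynomial $b_{f,y}$ divides $b_{f,x}$, so $f$ is unipotent at every nearby zero. If $f$ does not have normal crossings at $x$, Theorem 3.2 gives a nearby point $y$ at which $f=z_1^2+\dots+z_{2k}^2$ with $k\ge2$. There $b_{f,y}=(s+1)(s+k)$, which does not divide $(s+1)^m$. ∎

In low dimensions the quadratic points of Theorem 3.2 cannot occur, which gives the following.

**Corollary 3.4.** *On a manifold of dimension at most three, the following are equivalent: $f$ has normal crossings at $x$; all roots of $b_{f,x}$ are integers; $f$ is unipotent at all its zeros near $x$.*

Two examples show the limits of these statements.

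**Example 3.5.** The determinant of a generic $m\times m$ matrix has Bernstein–Sato polynomial $(s+1)\cdots(s+m)$, so it is unipotent everywhere. For $m=2$ this shows that Corollary 3.4 fails in dimension four. For $m\ge3$ the origin belongs to $\Sigma$ and has order $m$, so the conclusion of Theorem 3.2 need not hold on all of $\Sigma$.

**Example 3.6.** Let $f=z(x^2+y^3)$. The local complement at $0$ has a factor $\mathbb C^*$ on which $L_\lambda$ is nontrivial for $\lambda\neq1$. So $f$ is unipotent at $0$, although it does not have normal crossings there. Unipotence at a single point is therefore not enough in Corollary 3.4.

### 3.2. Integer roots and complete intersections

We return to the notation of Subsection 2.3.

**Theorem 3.7.** *Suppose that $T$ is the identity on $\mathcal S_1$ over a neighbourhood of $x\in Z$. This holds, in particular, if $b_{Z,x}$ has only one integer root, counted with multiplicity. Then, after shrinking $X$ around $x$:*

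1. *$Z_{\rm red}$ is irreducible and is a rational homology manifold;*
2. *the analytic spread $\ell_x$ equals the codimension $c$ of $Z$;*
3. *if $Z$ is generically reduced, then it is a reduced complete intersection.*

*Proof.* Shrink $X$ so that $Z$ is connected and $T$ is the identity on $\mathcal S_1$.

**Claim 3.7.1.** *The cone $C$ is irreducible, and $\sigma^*\mathrm{IC}_C\cong\mathbb Q_Z[n]$.*

*Proof of Claim 3.7.1.* Nearby cycles depend only on the restriction to $\mathcal X^*$, so $\mathcal S=\Psi_u\mathrm{IC}_{\mathcal X}[-1]$. By (W1) and (W3), the perverse sheaf $\mathcal S_1$ is semisimple.

On a dense open subset of each component $C_a$ of $C$, it is a shifted local system with a nonzero global section. So $\mathrm{IC}_{C_a}$ is one of its simple summands. By (3), $\bigoplus_a\sigma^*\mathrm{IC}_{C_a}$ is a direct summand of $\mathbb Q_Z[n]$.

Each term is nonzero, because the cone $C_a$ meets the zero section and $\mathrm{IC}_{C_a}$ has nonzero stalk in degree $-n$ at every point of $C_a$. But $\mathbb Q_Z$ is indecomposable, since its endomorphism ring is $\mathbb Q$. The claim follows. ∎

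In particular $Z_{\rm red}=q(C)$ is irreducible. Put $d=n-c=\dim Z$.

**Claim 3.7.2.** *$Z_{\rm red}$ is a rational homology manifold, and $q_!\mathrm{IC}_C\cong\mathbb Q_Z[n-2c]$.*

*Proof of Claim 3.7.2.* Scalar multiplication contracts $C$ onto the zero section, and $\mathrm{IC}_C$ is equivariant. By the contraction lemma (see [Br]), the natural map $q_*\mathrm{IC}_C\to\sigma^*\mathrm{IC}_C$ is an isomorphism.

This is a map of complexes of mixed Hodge modules. By (W2), its source has weights at least $n$ and its target has weights at most $n$. So both are pure.

By (W3) and Claim 3.7.1, $\mathbb Q_Z[n]$ is a direct sum of shifted simple perverse sheaves. It is indecomposable, so $\mathbb Q_Z[d]\cong\mathrm{IC}_Z$. Since $\mathrm{IC}_Z$ is self-dual, the dualizing complex of $Z$ is $\mathbb Q_Z[2d]$. This means that $Z_{\rm red}$ is a rational homology manifold. Dualizing $q_*\mathrm{IC}_C\cong\mathbb Q_Z[n]$ now gives $q_!\mathrm{IC}_C\cong\mathbb Q_Z[2d-n]=\mathbb Q_Z[n-2c]$. ∎

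**Claim 3.7.3.** *$\ell_x=c$.*

*Proof of Claim 3.7.3.* Put $\ell=\ell_x=\dim C_x$. By Claim 3.7.2 and base change, $H^a_c(C_x,\mathrm{IC}_C[-n])$ vanishes unless $a=2c$. It is enough to show that it is nonzero for $a=2\ell$.

Let $\rho\colon\widetilde C\to C$ be a resolution. By the decomposition theorem, $\mathrm{IC}_C[-n]$ is a direct summand of $\rho_*\mathbb Q_{\widetilde C}$. This summand has nonzero $H^0$, and $H^0(\widetilde C,\mathbb Q)=\mathbb Q$. So the natural map $\mathbb Q_C\to\rho_*\mathbb Q_{\widetilde C}$ factors through it. Hence pull-back factors as
$$
H^{2\ell}_c(C_x,\mathbb Q)\to H^{2\ell}_c(C_x,\mathrm{IC}_C[-n])\to H^{2\ell}_c(\rho^{-1}(C_x),\mathbb Q).
$$
Choose a closed subvariety of $\rho^{-1}(C_x)$ that is generically finite over an $\ell$-dimensional component of $C_x$. Pull-back to this subvariety is nonzero in degree $2\ell$. So the composite is nonzero, and the middle group is nonzero. ∎

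It remains to prove (3). Put $R=\mathcal O_{X,x}$ and $\mathfrak p=\sqrt{I_x}$, a prime of height $c$. By Claim 3.7.3 and [NR], $I_x$ has a reduction $J$ generated by $c$ elements. These form a regular sequence, so $J$ is $\mathfrak p$-primary.

If $Z$ is generically reduced, then $J_{\mathfrak p}$ is a parameter ideal and a reduction of the maximal ideal of the regular local ring $R_{\mathfrak p}$. Its colength equals its multiplicity, which is one. Thus $J_{\mathfrak p}=\mathfrak pR_{\mathfrak p}$, and so $J=\mathfrak p$. Since $J\subset I_x\subset\mathfrak p$, the three ideals are equal. ∎

**Example 3.8.** The $2\times2$ minors of a generic $2\times3$ matrix have Bernstein–Sato polynomial $(s+2)(s+3)$ [LRWW] and do not define a local complete intersection. So two integer roots cannot be allowed. The ideal $(x,y)^2\subset\mathbb C[x,y]$ has polynomial $(s+1)(s+\frac32)$, so generic reducedness is needed in (3). Finally, by an example of Torrelli (see [DOR]), a complete intersection which is a rational homology manifold may have more than one integer root.

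### 3.3. Higher codimensional version of the Theorem of Briançon and Maisonobe

**Theorem 3.9.** *Let $Z\subsetneq X$ be a closed subscheme of a smooth irreducible complex variety, and let $x\in Z$. The following are equivalent:*

1. *$Z$ is smooth at $x$;*
2. *$b_{Z,x}$ has degree one;*
3. *$T$ is the identity on $\mathcal S$ over a neighbourhood of $x$.*

*Proof.* We saw (1)⇒(2)⇒(3) in Subsection 2.3. Assume (3), and shrink $X$ as in Theorem 3.7. Then $Z_{\rm red}$ is a rational homology manifold of codimension $c\geq1$. By duality, the complement $U_x$ of $Z$ in a small ball about $x$ has the rational cohomology of $S^{2c-1}$.

Let $\pi\colon\widetilde X\subset X\times\mathbb P^{r-1}\to X$ be the blow-up of $I$. Put $P=\pi^{-1}(Z)$ and $P_x=\pi^{-1}(x)$, and let $j\colon U\to\widetilde X$ be the inclusion. Put $\mathcal X^\circ=\mathcal X\cap\{\tau\neq0\}$. The map
$$
p\colon\mathcal X^\circ\to\widetilde X,\qquad(y,\tau,u)\mapsto(y,[\tau]),
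$$
is a $\mathbb C^*$-bundle, and the divisor of $u$ is the pull-back of the exceptional divisor.

Let $K=(j_*\mathbb Q_U)|_P$, and let $\Psi$ be the restriction of $\mathcal S[-n]$ to $p^{-1}(P)$. Smooth base change gives the Wang triangle
$$
p^*K\to\Psi\xrightarrow{T-1}\Psi\xrightarrow{+1}.
$$
Since $T-1=0$, the complex $p^*K[n]$ has perverse cohomology only in degrees $0$ and $1$, and both objects are isomorphic to $\Psi[n]$.

The functor $p^*[1]$ is exact for the perverse $t$-structures and fully faithful on perverse sheaves [BBD, 4.2.5]. So the two perverse cohomology objects of $K[n-1]$ are isomorphic. Shifting, we obtain a complex $\mathcal Q$ on $P$ with $p^*\mathcal Q\cong\Psi$, and a triangle
$$
\mathcal Q\to K\to\mathcal Q[-1]\xrightarrow{+1}. \tag{5}
$$
We compute $\chi(P_x,\mathcal Q)$ in two ways.

**Claim 3.9.1.** *$\chi(P_x,\mathcal Q)=c$.*

*Proof of Claim 3.9.1.* Put $A^a=H^a(P_x,\mathcal Q)$. These groups vanish for $a<0$ and for large $a$. By proper base change, $H^a(P_x,K)=H^a(U_x)$. So (5) gives an exact sequence
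$$
\cdots\to A^{a-2}\to A^a\to H^a(U_x)\to A^{a-1}\to A^{a+1}\to\cdots.
$$
For even $a>0$ we have $H^a(U_x)=0$, so $A^{a-1}$ injects into $A^{a+1}$. Hence all the groups of odd degree vanish. What remains are the exact sequences
$$
0\to H^{2i-1}(U_x)\to A^{2i-2}\to A^{2i}\to H^{2i}(U_x)\to0.
$$
They give $\dim A^{2i}=1$ for $0\le i<c$, and $A^{2i}=0$ for $i\geq c$. ∎

Let $e$ be the dimension of the Zariski tangent space $T_xZ$.

**Claim 3.9.2.** *$\chi(P_x,\mathcal Q)=n-e$.*

*Proof of Claim 3.9.2.* Let $X'\to X$ be the blow-up of $x$, with exceptional divisor $E=\mathbb P(T_xX)$. Take a log resolution $Y\to X$ of $I$ which is an isomorphism over $U$ and factors through maps $\rho\colon Y\to\widetilde X$ and $\beta\colon Y\to X'$. Let $Y_1$ be the set of points over $x$ at which a local generator of $I\mathcal O_Y$ has order one.

Apply Lemma 2.1 to the function $u$ and the resolution $Y\times_{\widetilde X}\mathcal X^\circ\to\mathcal X^\circ$. Since $T$ is the identity, its Lefschetz numbers are Euler characteristics. We obtain
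$$
\chi(\mathcal Q_z)=\chi(Y_1\cap\rho^{-1}(z))\qquad\text{for every }z\in P_x.
$$
By additivity of the Euler characteristic, $\chi(P_x,\mathcal Q)=\chi(Y_1)$.

Now project $Y_1$ to $E$. Let $z\in E$, and let $w$ be a local equation of $E$ at $z$. Each $g\in I_x$ pulls back to $w\tilde g$, where $\tilde g(z)=0$ exactly when $d_xg$ vanishes on the line $z$.

If $z\in\mathbb P(T_xZ)$, then $I\mathcal O_{X',z}\subset\mathfrak m_z^2$, so $Y_1\cap\beta^{-1}(z)$ is empty. If $z\notin\mathbb P(T_xZ)$, then $I\mathcal O_{X',z}=(w)$, and Lemma 2.1 applied to $w$ gives $\chi(Y_1\cap\beta^{-1}(z))=1$. Therefore
$$
\chi(Y_1)=\chi\big(\mathbb P(T_xX)\setminus\mathbb P(T_xZ)\big)=n-e. \qquad ∎
$$

The two claims give $e=n-c=\dim_xZ$. Hence $\mathcal O_{Z,x}$ is regular, and $Z$ is smooth at $x$. ∎

**Example 3.10.** For $Z=\{xy=0\}\subset\mathbb C^2$, the monodromy acts as the identity on the cohomology of every stalk of $\mathcal S$. So condition (3) must be imposed on the perverse sheaf itself, and cannot be tested on stalks.

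## References

[A1] N. A'Campo, *Le nombre de Lefschetz d'une monodromie*, Indag. Math. 35 (1973), 113–118.

[A2] N. A'Campo, *La fonction zêta d'une monodromie*, Comment. Math. Helv. 50 (1975), 233–248.

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BH] A. Broustet, A. Höring, *Singularities of totally invariant hypersurfaces of endomorphisms*, arXiv:2609.08633.

[BM] J. Briançon, Ph. Maisonobe, *Caractérisation géométrique de l'existence du polynôme de Bernstein relatif*, Progr. Math. 134, Birkhäuser, 1996, 215–236.

[BMS] N. Budur, M. Mustață, M. Saito, *Bernstein–Sato polynomials of arbitrary varieties*, Compos. Math. 142 (2006), 779–797.

[Br] T. Braden, *Hyperbolic localization of intersection cohomology*, Transform. Groups 8 (2003), 209–216.

[Bu] N. Budur, *Bernstein–Sato polynomials*, lecture notes, Barcelona, 2015.

[CDMO] Q. Chen, B. Dirks, M. Mustață, S. Olano, *V-filtrations and minimal exponents for local complete intersections*, J. Reine Angew. Math. 811 (2024).

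[CN] R. C. Cowsik, M. V. Nori, *On the fibres of blowing up*, J. Indian Math. Soc. 40 (1976), 217–222.

[D] B. Dirks, *Some applications of microlocalization for local complete intersection subvarieties*, arXiv:2310.15277.

[Di] A. Dimca, *Sheaves in Topology*, Springer, 2004.

[DL] A. Dimca, A. Libgober, *Local topology of reducible divisors*, in Real and Complex Singularities, Trends Math., Birkhäuser, 2007.

[DOR] B. Dirks, S. Olano, D. Raychaudhury, *A Hodge theoretic generalization of ℚ-homology manifolds II: local complete intersections*, arXiv:2607.25861.

[FH] W. Fulton, J. Hansen, *A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings*, Ann. of Math. 110 (1979), 159–166.

[Gr] A. Grothendieck, *SGA 2*, North-Holland, 1968.

[Ha] H. Hamm, *Lokale topologische Eigenschaften komplexer Räume*, Math. Ann. 191 (1971), 235–252.

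[Ka] M. Kashiwara, *Vanishing cycle sheaves and holonomic systems of differential equations*, Lecture Notes in Math. 1016, Springer, 1983, 134–142.

[Li] A. Libgober, *Isolated non-normal crossings*, arXiv:math/0211264.

[LRWW] A. C. Lőrincz, C. Raicu, U. Walther, J. Weyman, *Bernstein–Sato polynomials for maximal minors and sub-maximal Pfaffians*, arXiv:1601.06688.

[Ma] B. Malgrange, *Polynômes de Bernstein–Sato et cohomologie évanescente*, Astérisque 101–102 (1983), 243–267.

[Mi] J. Milnor, *Singular Points of Complex Hypersurfaces*, Princeton University Press, 1968.

[NR] D. G. Northcott, D. Rees, *Reductions of ideals in local rings*, Proc. Cambridge Philos. Soc. 50 (1954), 145–158.

[S1] M. Saito, *Modules de Hodge polarisables*, Publ. RIMS 24 (1988), 849–995.

[S2] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990), 221–333.

[Sk] K. Sakamoto, *Milnor fiberings and their characteristic maps*, in Manifolds–Tokyo 1973, University of Tokyo Press, 1975.

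[To] T. Torrelli, *Intersection homology D-module and Bernstein polynomials associated with a complete intersection*, arXiv:0709.1578.

[Ve] J.-L. Verdier, *Spécialisation de faisceaux et monodromie modérée*, Astérisque 101–102 (1983), 332–364.

[VV] L. Van Proeyen, W. Veys, *The monodromy conjecture for zeta functions associated to ideals in dimension two*, arXiv:0910.2179.
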